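\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\epsilon}
\newcommand{\TV}{\mathrm d_{\mathrm{TV}}}
\newcommand{\de}{\mathfrak d_\epsilon}
\newcommand{\step}[2]{\smallskip\noindent\textbf{[Step #1]} \emph{#2.}}

\begin{document}

\title[Characterization of the cut-off]{A characterization of the cut-off phenomenon for the underdamped Langevin dynamics}
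\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the underdamped Langevin dynamics, started in the basin of an asymptotically stable equilibrium, has a cut-off with bounded window as the noise $\ep$ vanishes. This happens if and only if the equilibrium is linearly stable and the stationary measures concentrate on it. It also happens if and only if the process mixes in time $O(\log(1/\ep))$. No growth or Lyapunov condition is imposed, and the result covers all diffusions with additive noise that satisfy the Kalman rank condition at the equilibrium. We obtain Gaussian approximations with error $O(\sqrt\ep)$, which is the optimal order for the stationary measure. As a consequence, the cut-off theorem of Lee, Ramil and Seo holds without its growth assumption and under a weaker coercivity assumption. Finally, we show that global exponential stability of the zero-noise dynamics is not sufficient for this cut-off, even if a unique stationary measure exists at every temperature.
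\end{abstract}

\maketitle

\section{Introduction}

\subsection{Underdamped Langevin dynamics}

Consider a system with position $q\in\R^d$ and momentum $p\in\R^d$, subject to a force $-F$, a friction $\gamma>0$ and a thermal noise of intensity $\ep>0$. Its state $X^\ep_t=(q^\ep_t,p^\ep_t)$ solves
\begin{equation}\label{eq:uld}
\dd q^\ep_t=p^\ep_t\,\dd t\;,\qquad
\dd p^\ep_t=-F(q^\ep_t)\,\dd t-\gamma p^\ep_t\,\dd t+\sqrt{2\ep}\,\dd B_t\;.
\end{equation}
The noise acts on the momentum only, and $F$ need not be a gradient. We write $X_t$ for the zero-noise dynamics, which corresponds to $\ep=0$. When $X_t$ is attracted to the origin, one wants to know how long $X^\ep_t$ takes to approach its stationary distribution $\mu_\ep$, and how abruptly it does so.

\subsection{Cut-off phenomenon}

Let $\TV(\pi,\pi')=\sup_A|\pi(A)-\pi'(A)|$, where a random vector may stand for its law. For the process started at $x$, put
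\[
\de(t,x)=\TV\big(X^\ep_t(x),\mu_\ep\big)\;.
\]
This quantity is non-increasing in $t$.

\begin{defn}
There is a \emph{cut-off with bounded window} from $x$, at times $t_\ep\to\infty$, if
\begin{equation}\label{eq:cutoff}
\lim_{w\to\infty}\limsup_{\ep\to0}\de(t_\ep+w,x)=0\quad\text{and}\quad
\lim_{w\to\infty}\liminf_{\ep\to0}\de(t_\ep-w,x)=1\;.
\end{equation}
It is a \emph{profile cut-off} if moreover $\de(t_\ep+w,x)$ converges for every $w\in\R$.
\end{defn}

\subsection{Cut-off phenomenon for small-noise dynamics}

Barrera and Jara \cite{BJ} proved \eqref{eq:cutoff} for the overdamped Langevin dynamics under a strong coercivity condition and a growth condition. Lee, Ramil and Seo \cite[Theorem 2.11]{LRS} proved it for \eqref{eq:uld} under two assumptions on $F\in\mathcal C^3$. The first is that $F=\nabla U+\ell$, with $U\ge0$ and
\begin{equation}\label{eq:LRS1}
\langle F(q),q\rangle\ge\alpha\big(|q|^2+U(q)\big)+\beta^{-2}|\ell(q)|^2
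\end{equation}
for some $\alpha>0$ and $\beta\in(0,\gamma)$. The second is that
\begin{equation}\label{eq:LRS2}
\|\D F(q)\|\le Ce^{\rho|q|^2}\;.
\end{equation}
They showed that \eqref{eq:LRS1} implies global exponential stability of $X_t$, and that $\mu_\ep$ is asymptotically Gaussian, without a rate. To our knowledge this is the best available cut-off result for \eqref{eq:uld}.

Several works indicate that the mechanism is local. For elliptic noise, it is pointed out in \cite{BJ} that near a hyperbolic attractor the law approaches a Gaussian within a bounded window. For density-dependent jump processes, Barbour, Brightwell and Luczak \cite{BBL} proved cut-off towards the quasi-equilibrium at a locally stable point, and Prodhomme \cite{Pro} obtained strong Gaussian approximations over long times. Gaussian approximations of small-noise diffusions in relative entropy are studied in \cite{SS}. In the opposite direction, Barrera, da Costa and Jara \cite{BCJ} ruled out cut-off for the one-dimensional overdamped dynamics in convex potentials with a degenerate minimum of power type.

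These results suggest two questions. Does global exponential stability of $X_t$ imply \eqref{eq:cutoff}, once $\mu_\ep$ exists? If not, what is the exact condition? We answer the first negatively in Theorem \ref{thm:counter}, and the second in Theorem \ref{thm:main}. There are three difficulties.

The first is to prove a Gaussian approximation in total variation for degenerate noise, with no control of the force at infinity. The linearized process is the one used in \cite{BJ,LRS}, but we compare it with $X^\ep_t$ differently. We condition on the part of its path which is independent of its endpoint. The nonlinear endpoint then becomes a near-identity function of one Gaussian vector, and a change of variables gives the rate $\sqrt\ep$.

The second concerns necessity. At a degenerate equilibrium we have no scaling limit and no formula for $\mu_\ep$, and a cut-off could a priori occur at any time. We exclude logarithmic times by comparing covariances. We exclude very large times by the decomposition behind the zero-two law of Ornstein and Sucheston \cite{OS}. For the remaining times we run a coupling backwards, using the Lyapunov--Perron method.

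The third is the counterexample. It is known that noise \cite{Sch} and small inputs \cite{TH} can destabilize a stable system. Here we need the structure \eqref{eq:uld}, uniform exponential stability, and ergodicity at every temperature.

\section{Model and Main Results}

\subsection{Model}

We treat \eqref{eq:uld} as a case of the equation
\begin{equation}\label{eq:sde}
\dd X^\ep_t=b(X^\ep_t)\,\dd t+\sqrt{2\ep}\,\sigma\,\dd B_t
\end{equation}
in $\R^n$, where $\sigma$ is a constant, possibly rectangular, matrix. Its zero-noise dynamics is $\dot X_t=b(X_t)$, and we write $\A=\D b(0)$. The following is in force in Sections \ref{sec:approx}--\ref{sec:nec}.

\begin{assumption}\label{ass}
The field $b$ is $\mathcal C^2$, the origin is an asymptotically stable equilibrium of $\dot X_t=b(X_t)$, and $\operatorname{rank}[\sigma,\A\sigma,\dots,\A^{n-1}\sigma]=n$.
\end{assumption}

For \eqref{eq:uld} we have $n=2d$, $b(q,p)=(p,-F(q)-\gamma p)$ and $\sigma=\binom{0}{\mathbb I_d}$, and the rank condition always holds. It also holds for the overdamped dynamics, where $\sigma=\mathbb I_n$.

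\begin{notation}
\begin{enumerate}
\item $\mathcal B$ is the basin of attraction of the origin, and $\mathcal D_r=\{|x|\le r\}$. The transpose is denoted by $\dagger$. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part.
\item Explosion is allowed. The process is then sent to a cemetery point of infinite norm. Its transition kernel is $P_t$.
\item For every small $\ep$ we suppose that a stationary probability measure $\mu_\ep$ on $\R^n$ is given. It need not be unique. Weak convergence as $\ep\to0$ is denoted by $\Rightarrow$.
\item Positive constants $c,C$ may change from line to line. Unless we say otherwise they do not depend on $\ep$, which is taken small.
\end{enumerate}
\end{notation}

\subsection{Characterization of the cut-off}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let $x\in\mathcal B\setminus\{0\}$. The following are equivalent.
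\begin{enumerate}
\item[(A)] $\A$ is Hurwitz and $\mu_\ep\Rightarrow\delta_0$.
\item[(B)] There is a cut-off with bounded window from $x$, at some times $t_\ep\to\infty$.
\item[(C)] There is $L>0$ such that $\de(L\log(1/\ep),x)\to0$.
\end{enumerate}
\end{theorem}

\begin{rem}
\begin{enumerate}
\item \emph{Starting point.} Condition (A) does not involve $x$. Hence cut-off from one point of $\mathcal B\setminus\{0\}$ implies cut-off from all of them.
\item \emph{Global attractor.} If $\mathcal B=\R^n$, then $\mu_\ep\Rightarrow\delta_0$ is equivalent to tightness as $\ep\to0$. Indeed, stationarity and Lemma \ref{lem:conf} give $\mu_\ep(\mathcal D_r^c)\le\mu_\ep(K^c)+o(1)$ for every compact $K\subset\mathcal B$.
\item \emph{Spectral condition.} For \eqref{eq:uld}, $\A$ is Hurwitz if and only if every eigenvalue $z$ of $\D F(0)$ satisfies $(\operatorname{Im}z)^2<\gamma^2\operatorname{Re}z$; see \cite[Lemma 3.1]{LRS}.
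\item \emph{Scope.} We do not classify cut-offs with diverging windows. By the theorem, if (A) fails, such a cut-off cannot occur at times $O(\log(1/\ep))$.
\end{enumerate}
\end{rem}

\subsection{Gaussian approximation and mixing time}

For $x\in\mathcal B$ let $\A_t=\D b(X_t(x))$, and define
\[
\dd Y_t=\A_tY_t\,\dd t+\sigma\,\dd B_t\;,\quad Y_0=0\;,\qquad Z^\ep_t(x)=X_t(x)+\sqrt{2\ep}\,Y_t\;.
\]
Let $\Sigma_t=\Sigma_t(x)$ be the covariance of $Y_t$. If $\A$ is Hurwitz, we put
\[
\Sigma=\int_0^\infty e^{t\A}\sigma\sigma^\dagger e^{t\A^\dagger}\dd t\;,\qquad\mathcal G_\ep=\mathcal N(0,2\ep\Sigma)\;.
\]
The matrix $\Sigma$ is positive definite by the rank condition.

\begin{theorem}\label{thm:gauss}
Let Assumption \ref{ass} hold and let $\A$ be Hurwitz. For every compact neighborhood $K\subset\mathcal B$ of the origin there are $T,c,C>0$ such that, for all $x\in K$ and all small $\ep$,
\begin{align}
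&\sup_{T\le t\le e^{c/\ep}}\TV\big(X^\ep_t(x),Z^\ep_t(x)\big)\le C\sqrt\ep\;,\label{eq:g1}\\
&\big|\TV(\mu_\ep,\mathcal G_\ep)-\mu_\ep(K^c)\big|\le C\sqrt\ep\;,\label{eq:g2}\\
&\sup_{t\ge T}\big|\de(t,x)-\TV(Z^\ep_t(x),\mathcal G_\ep)\big|\le C\sqrt\ep+\mu_\ep(K^c)\;.\label{eq:g3}
\end{align}
For \eqref{eq:uld} with $\D^2F(0)\ne0$, we also have $\liminf_{\ep\to0}\ep^{-1/2}\TV(\mu_\ep,\mathcal G_\ep)>0$.
\end{theorem}

By Lemma \ref{lem:ode} below, if $\A$ is Hurwitz and $x\in\mathcal B\setminus\{0\}$, then
\begin{equation}\label{eq:asym}
X_t(x)=t^\nu e^{-\eta t}\big(v(t)+o(1)\big)\;,\qquad v(t)=\sum_{k=1}^me^{i\theta_kt}v_k\;,
\end{equation}
for some $\eta>0$ and some integer $\nu\ge0$. Here $m\geq1$, and the $v_k$ are eigenvectors of $\A$ for distinct eigenvalues $-\eta+i\theta_k$. Define
\[
t^\ep_{\rm mix}=\frac1{2\eta}\log\frac1{2\ep}+\frac\nu\eta\log\log\frac1{2\ep}\;,\qquad
\Psi(a)=\sqrt{\frac2\pi}\int_0^{a/2}e^{-s^2/2}\dd s\;.
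\]

\begin{theorem}\label{thm:profile}
Under Assumption \ref{ass} and (A), for $x\in\mathcal B\setminus\{0\}$ and $w\in\R$,
\[
\de(t^\ep_{\rm mix}+w,x)=\Psi\Big((2\eta)^{-\nu}e^{-\eta w}\big|\Sigma^{-1/2}v(t^\ep_{\rm mix}+w)\big|\Big)+o(1)\;.
\]
Thus \eqref{eq:cutoff} holds at $t^\ep_{\rm mix}$. It is a profile cut-off if and only if $r=\lim_{t\to\infty}|\Sigma^{-1/2}v(t)|$ exists, and the profile is then $\Psi((2\eta)^{-\nu}re^{-\eta w})$.
\end{theorem}

The mixing time and the profile criterion have the same form as in \cite{BJ,LRS}, up to a constant shift of time. What is new is their range of validity.

\subsection{Admissible forces}

We now return to \eqref{eq:uld} and verify the concentration of $\mu_\ep$.

\begin{theorem}\label{thm:forces}
Suppose that $F\in\mathcal C^2(\R^d,\R^d)$ satisfies one of the following conditions.
\begin{enumerate}
\item $F=\nabla U+\ell$, where $U\in\mathcal C^2$ is bounded below, and the function
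\[
W(q)=\langle F(q),q\rangle-\gamma^{-2}|\ell(q)|^2
\]
satisfies $\inf_{|q|\ge r}W(q)>0$ for all $r>0$.
\item $F=\nabla U$, the origin is an isolated critical point of $U$, $\inf_{|q|\ge r}U(q)>U(0)$ for all $r>0$, and $e^{-\beta U}$ is integrable for some $\beta>0$.
\item $F$ is globally Lipschitz and, for some $C,\lambda>0$,
\begin{equation}\label{eq:GES}
|X_t(x)|\le Ce^{-\lambda t}|x|\qquad\text{for all }x\in\R^{2d},\ t\ge0\;.
\end{equation}
\end{enumerate}
Then Assumption \ref{ass} holds, with $\mathcal B=\R^{2d}$ in cases (1) and (3). For small $\ep$ there is a unique stationary measure, and $\mu_\ep(\mathcal D_r^c)=O(\ep)$ for each $r>0$. Hence there is a cut-off with bounded window from $x\in\mathcal B\setminus\{0\}$ if and only if $\A$ is Hurwitz. The matrix $\A$ is Hurwitz in case (3), and in case (1) if $W(q)\ge c|q|^2$ near the origin.
\end{theorem}

Condition \eqref{eq:LRS1} gives $W(q)\ge\alpha|q|^2$. So case (1) contains \cite[Theorem 2.11]{LRS}, and shows that \eqref{eq:LRS2} is not needed. It also admits forces that vanish at infinity, such as $\nabla\log(1+|q|^2)$. Case (2) allows other local minima. Case (3) contains all stable linear models, normal or not.

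The Lipschitz condition in case (3) cannot be replaced by \eqref{eq:LRS2}.

\begin{theorem}\label{thm:counter}
Let $d=2$ and $\gamma>0$. There is a smooth $F$ with $|F(q)|\le C|q|$ and $\|\D F(q)\|\le C(1+|q|^2)$ that has the following properties.
\begin{enumerate}
\item The zero-noise dynamics satisfies \eqref{eq:GES}.
\item For every $\ep>0$, \eqref{eq:uld} has a unique stationary measure.
\item Along some sequence $\ep_k\to0$, $\mu_{\ep_k}(K)\to0$ for every compact $K$.
\end{enumerate}
Consequently, no $x\ne0$ gives a cut-off with bounded window, and $\mathfrak d_{\ep_k}(e^{c/\ep_k},x)\to1$ for some $c=c(x)>0$.
\end{theorem}

\begin{rem}
No such example exists for gradient forces, and so none exists for $d=1$. Indeed, assume \eqref{eq:GES} with $F=\nabla U$, and fix $T$ with $Ce^{-\lambda T}\le1/2$. The energy identity along the orbit of $(q,0)$ gives $U(q)-U(0)=\gamma\int_0^\infty|p_t|^2\dd t\ge\gamma|q|^2/(4T)$. Thus case (2) of Theorem \ref{thm:forces} applies, and $\A$ is Hurwitz by linearizing \eqref{eq:GES}.
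\end{rem}

\section{Approximation by a Gaussian Process}\label{sec:approx}

In this section $\A$ need not be Hurwitz. We fix a compact set $K\subset\mathcal B$, on which the constants may depend. By asymptotic stability, $X_t(x)\to0$ uniformly in $x\in K$, these orbits stay in a compact set, and
\[
\varsigma:=\max\{\operatorname{Re}z:z\text{ is an eigenvalue of }\A\}\le0\;.
\]

\subsection{Preliminary estimates}

We use the following standard facts for positive definite $S,S'$; see \cite[Appendix A]{BJ} and \cite[Theorem 1.1]{DMR}:
\begin{equation}\label{eq:gaussTV}
\begin{aligned}
\TV\big(\mathcal N(m,S),\mathcal N(m',S)\big)&=\Psi\big(|S^{-1/2}(m-m')|\big)\;,\\
\TV\big(\mathcal N(m,S),\mathcal N(m,S')\big)&\le C_n\|S^{-1}\|\,\|S-S'\|\;.
\end{aligned}
\end{equation}
Let $\Phi(t,s)$ be the propagator of $\dot y=\A_ty$. Then $Y_t=\int_0^t\Phi(t,s)\sigma\,\dd B_s$, and
\begin{equation}\label{eq:cov}
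\dot\Sigma_t=\A_t\Sigma_t+\Sigma_t\A_t^\dagger+\sigma\sigma^\dagger\;.
\end{equation}
By the rank condition, $Q_t:=\Sigma_t(0)=\int_0^te^{s\A}\sigma\sigma^\dagger e^{s\A^\dagger}\dd s$ is positive definite for $t>0$.

\begin{lem}\label{lem:lin}
The following bounds hold uniformly in $x\in K$.
\begin{enumerate}
\item For each $\kappa>\varsigma$, $\|\Phi(t,s)\|\le Ce^{\kappa(t-s)}$ and $|X_t|\le Ce^{\kappa t}$ for $0\le s\le t$.
\item There is $T$ such that $\|\Sigma_t^{-1}\|\le C$ for $t\ge T$.
\item If $\A$ is Hurwitz, then $|X_t|+\|\Sigma_t-\Sigma\|\le Ce^{-\lambda t}$ for some $\lambda>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $\kappa'\in(\varsigma,\kappa)$ and an inner product for which $\langle\A y,y\rangle\le\kappa'\langle y,y\rangle$. After a time that is uniform on $K$, we have $\langle\A_ty,y\rangle\le\kappa\langle y,y\rangle$ and $\langle b(X_t),X_t\rangle\le\kappa\langle X_t,X_t\rangle$. Before that time the coefficients are bounded. Gronwall's inequality gives the claim.

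(2) We have $\Sigma_t(x)\ge\Sigma_1(X_{t-1}(x))$, and the right-hand side converges uniformly to $Q_1$.

(3) Take $\kappa=-\lambda<0$ in (1). Since $\A\Sigma+\Sigma\A^\dagger=-\sigma\sigma^\dagger$, equation \eqref{eq:cov} gives
\[
\Sigma_t-\Sigma=-\Phi(t,0)\Sigma\Phi(t,0)^\dagger+\int_0^t\Phi(t,s)\big[(\A_s-\A)\Sigma+\Sigma(\A_s-\A)^\dagger\big]\Phi(t,s)^\dagger\dd s\;.
\]
It remains to use $\|\A_s-\A\|\le Ce^{-\lambda s}$.
\end{proof}

\begin{lem}\label{lem:conf}
For each $r>0$ there are $T,c,C>0$ such that, for $x\in K$ and $t\ge T$,
\[
\PP\Big(\sup_{T\le s\le t}|X^\ep_s(x)|>r\Big)\le C(1+t)e^{-c/\ep}\;.
\]
\end{lem}

\begin{proof}
Decreasing $r$ and enlarging $K$, we may assume $\mathcal D_r\subset K$. Choose $T\ge1$ with $|X_s(y)|\le r/2$ for $s\ge T$ and $y\in K$. By Gronwall's inequality there is $a>0$ such that $\sqrt\ep\sup_{s\le2T}|B_s|\le a$ implies $\sup_{s\le2T}|X^\ep_s(y)-X_s(y)|\le r/2$ for $y\in K$. So, except with probability $Ce^{-c/\ep}$, the process stays in $\mathcal D_r$ during $[T,2T]$, and in particular $X^\ep_T(y)\in K$. Restart at the times $T,2T,\dots$ and take a union bound.
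\end{proof}

\subsection{Gaussian approximation in total variation}

The next lemma is a classical change of variables; see \cite{UZ} for its Wiener space counterparts.

\begin{lem}\label{lem:change}
Let $\xi\sim\mathcal N(0,\mathbb I_n)$ and let $R\in\mathcal C^1(\R^n,\R^n)$ satisfy $\|\D R\|\le1/2$. Then
\[
\TV(\xi+R(\xi),\xi)^2\le\E|R(\xi)|^2+n\,\E\|\D R(\xi)\|^2\;.
\]
\end{lem}

\begin{proof}
The map $\mathrm{id}+R$ is a diffeomorphism of $\R^n$. Hence the relative entropy of $\xi+R(\xi)$ with respect to $\xi$ equals
\[
\E\Big[\langle\xi,R(\xi)\rangle+\tfrac12|R(\xi)|^2-\log\det(\mathbb I_n+\D R(\xi))\Big]\;.
\]
Integration by parts gives $\E\langle\xi,R(\xi)\rangle=\E\operatorname{tr}\D R(\xi)$. The power series of the logarithm gives $|\operatorname{tr}S-\log\det(\mathbb I_n+S)|\le n\|S\|^2$ for $\|S\|\le1/2$. We conclude by Pinsker's inequality.
\end{proof}

\begin{prop}\label{prop:approx}
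There are $c,C>0$ with the following property. Let $x\in K$, $t>0$ and $M\ge1$ satisfy
\[
\sup_{s\le t}\int_0^s\|\Phi(s,u)\|\,\dd u\le M\;,\qquad\sup_{s\le t}\|\Sigma_s\|\le M^2\;,\qquad\|\Sigma_t^{-1}\|\le M^2\;.
\]
Then
\[
\TV\big(X^\ep_t(x),Z^\ep_t(x)\big)\le CM^4\sqrt\ep+C(1+t)\exp\big(-c/(M^8\ep)\big)\;.
\]
\end{prop}

\begin{proof}
The proof has three steps.

\step{1}{Truncation} Let $r_s(z)=b(X_s+z)-b(X_s)-\A_sz$. Fix a smooth function $\chi$ that equals $1$ on $\mathcal D_1$ and vanishes outside $\mathcal D_2$. For $\delta\in(0,1]$ put
\[
g_s(y)=(2\ep)^{-1/2}\chi(\sqrt{2\ep}\,y/\delta)\,r_s(\sqrt{2\ep}\,y)\;.
\]
Since $b$ is $\mathcal C^2$, there is $C_0\ge1$, independent of $\delta,\ep,s$ and $x$, such that
\begin{equation}\label{eq:g}
\|\D g_s(y)\|\le C_0\min(\delta,\sqrt\ep|y|)\;,\qquad|g_s(y)|\le C_0\min(\delta,\sqrt\ep|y|)\,|y|\;.
\end{equation}
Choose $\delta=1/(4C_0M^3)$ and consider
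\begin{equation}\label{eq:fix}
\widetilde Y_s=Y_s+\int_0^s\Phi(s,u)g_u(\widetilde Y_u)\,\dd u\;,\qquad0\le s\le t\;.
\end{equation}
The integral term is a contraction of $\mathcal C([0,t],\R^n)$ with constant at most $C_0\delta M\le1/4$. Thus \eqref{eq:fix} has a unique solution, which is a function of the path $Y$, and $\sup_s|\widetilde Y_s|\le2\sup_s|Y_s|$. Minkowski's inequality in \eqref{eq:fix} likewise gives
\begin{equation}\label{eq:L4}
\sup_{s\le t}\|\widetilde Y_s\|_{L^4}\le2\sup_{s\le t}\|Y_s\|_{L^4}\le CM\;.
\end{equation}

\step{2}{Cost of the truncation} If $2\sqrt{2\ep}\sup_{s\le t}|Y_s|\le\delta$, the truncation is inactive. Then $X_s+\sqrt{2\ep}\,\widetilde Y_s$ solves \eqref{eq:sde} on $[0,t]$, and so equals $X^\ep_s$. For $s\in[j,j+1]$, Gronwall's inequality gives $|Y_s|\le C|Y_j|+C\sup_{u\in[j,j+1]}|B_u-B_j|$. By Gaussian tail bounds and a union bound over integers $j\le t$,
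\[
\PP\big(X^\ep_t\ne X_t+\sqrt{2\ep}\,\widetilde Y_t\big)\le C(1+t)e^{-c\delta^2/(M^2\ep)}\;.
\]
This is the second term of the claimed bound. It remains to show that $\TV(\widetilde Y_t,Y_t)\le CM^4\sqrt\ep$.

\step{3}{Conditioning} Let $\xi=\Sigma_t^{-1/2}Y_t$ and $H_s=\E[Y_s\xi^\dagger]$. Then $\|H_s\|\le M$, and the Gaussian path $Y^\perp_s=Y_s-H_s\xi$ is independent of $\xi$. Freeze $Y^\perp$ and regard $\widetilde Y$ as a function of $\xi$. By the implicit function theorem it is $\mathcal C^1$, and its derivative satisfies
\[
J_s=H_s+\int_0^s\Phi(s,u)\,\D g_u(\widetilde Y_u)J_u\,\dd u\;.
\]
Hence $\|J_s\|\le2M$. Now $\Sigma_t^{-1/2}\widetilde Y_t=\xi+R(\xi)$, where
\[
R=\Sigma_t^{-1/2}\int_0^t\Phi(t,u)g_u(\widetilde Y_u)\,\dd u\;,\qquad
\D R=\Sigma_t^{-1/2}\int_0^t\Phi(t,u)\,\D g_u(\widetilde Y_u)J_u\,\dd u\;.
\]
By \eqref{eq:g}, $\|\D R\|\le2C_0\delta M^3=1/2$ everywhere. By \eqref{eq:g} and \eqref{eq:L4}, both $R$ and $\D R$ have $L^2$-norm at most $CM^4\sqrt\ep$ with respect to the joint law of $(\xi,Y^\perp)$. Apply Lemma \ref{lem:change} conditionally on $Y^\perp$, and average.
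\end{proof}

\section{Estimate of Total Variation Distance}\label{sec:suff}

Throughout this section $\A$ is Hurwitz.

\subsection{Long-time behavior of the zero-noise dynamics}

The expansion \eqref{eq:asym} is classical; see \cite[Chapter 13]{CL}. We give the short proof, since the versions in \cite{BJ,LRS} are stated under global assumptions.

\begin{lem}\label{lem:ode}
For $x\in\mathcal B\setminus\{0\}$, \eqref{eq:asym} holds and $0<\inf_t|v(t)|\le\sup_t|v(t)|<\infty$.
\end{lem}

\begin{proof}
Let $\eta=\sup\{a:|X_t|=O(e^{-at})\}$. It is positive by Lemma \ref{lem:lin}. It is finite because $|b(X_t)|\le C|X_t|$ gives $|X_t|\ge e^{-Ct}|x|$. Hence $f(t)=b(X_t)-\A X_t$ is $O(e^{-3\eta t/2})$.

Choose $a\in(\eta,3\eta/2)$ such that no eigenvalue of $\A$ has real part $-a$. Let $\Pi$ be the spectral projection for the eigenvalues with real part greater than $-a$, and put $z=\Pi x+\int_0^\infty e^{-s\A}\Pi f(s)\,\dd s$. Then
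\[
X_t-e^{t\A}z=e^{t\A}(\mathbb I_n-\Pi)x+\int_0^te^{(t-s)\A}(\mathbb I_n-\Pi)f(s)\,\dd s-\int_t^\infty e^{(t-s)\A}\Pi f(s)\,\dd s=O(e^{-at})\;.
\]
By the definition of $\eta$, $z\ne0$ and $e^{t\A}z$ has exponential decay rate $\eta$. The leading term of its Jordan expansion gives \eqref{eq:asym}. The $v_k$ are linearly independent, which gives the bounds on $|v(t)|$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:gauss} and \ref{thm:profile}}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By Lemma \ref{lem:lin}, Proposition \ref{prop:approx} applies with one constant $M$ for all $t\ge T$. This proves \eqref{eq:g1}. Lemma \ref{lem:lin} and \eqref{eq:gaussTV} also give
\begin{equation}\label{eq:late}
\TV(Z^\ep_t(y),\mathcal G_\ep)\le C\sqrt\ep\qquad\text{for }y\in K,\ t\ge1/\ep\;.
\end{equation}
Thus $\TV(P_{1/\ep}(y,\cdot),\mathcal G_\ep)\le C\sqrt\ep$ for $y\in K$. Since $\mu_\ep=\mu_\ep P_{1/\ep}$, we get $\TV(\mu_\ep,\mathcal G_\ep)\le\mu_\ep(K^c)+C\sqrt\ep$. Testing on the set $K^c$ gives the matching lower bound, and \eqref{eq:g2} follows.

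For $t\le e^{c/\ep}$, \eqref{eq:g3} is now the triangle inequality. For larger $t$, both distances in \eqref{eq:g3} are at most $C\sqrt\ep+\mu_\ep(K^c)$, by \eqref{eq:late} and because $\de(t,x)\le\de(1/\ep,x)$.

For the last assertion, let $\pi_\ep$ be the image of $\mu_\ep$ under $x\mapsto x/\sqrt{2\ep}$, and let $\pi_0=\mathcal N(0,\Sigma)$. For fixed $f\in\mathcal C_c^\infty$, the generator of the rescaled process satisfies, uniformly in space,
\[
\mathcal L_\ep f=\mathcal L_0f-\sqrt{\ep/2}\,\big\langle\D^2F(0)[q,q],\nabla_pf\big\rangle+o(\sqrt\ep)\;,
\]
where $\mathcal L_0$ is the generator of the linearized equation. We have $\pi_\ep(\mathcal L_\ep f)=\pi_0(\mathcal L_0f)=0$. Integrating by parts,
\[
C\,\TV(\pi_\ep,\pi_0)\ge|\pi_0(\mathcal L_\ep f)|=\sqrt{\ep/2}\,\Big|\int f\,\big\langle\D^2F(0)[q,q],(\Sigma^{-1}x)_p\big\rangle\,\dd\pi_0\Big|+o(\sqrt\ep)\;,
\]
where the subscript $p$ denotes the momentum component. The momentum block of $\Sigma^{-1}$ is invertible. So the polynomial multiplying $f$ is nonzero when $\D^2F(0)\ne0$, and we can choose $f$ to make the integral nonzero.
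\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Take $K$ containing $x$, and let $t=t^\ep_{\rm mix}+w$. By \eqref{eq:g3}, \eqref{eq:gaussTV} and Lemma \ref{lem:lin},
\[
\de(t,x)=\Psi\big(|\Sigma^{-1/2}X_t(x)|/\sqrt{2\ep}\big)+o(1)\;.
\]
Insert \eqref{eq:asym} and use $t^\nu e^{-\eta t}/\sqrt{2\ep}\to(2\eta)^{-\nu}e^{-\eta w}$ to obtain the formula. The bounds on $|v|$ then give \eqref{eq:cutoff}. The profile criterion follows because $\Psi$ is a homeomorphism of $[0,\infty)$ onto $[0,1)$ and $t^\ep_{\rm mix}$ takes all large values.
\end{proof}

In particular (A) implies (B). It also implies (C), for any $L>1/(2\eta)$.

\section{Necessity of the Conditions}\label{sec:nec}

We now complete the proof of Theorem \ref{thm:main}. Fix $x\in\mathcal B$. Lemma \ref{lem:conf} has the following consequence:
\begin{equation}\label{eq:conc}
\text{if }u_\ep\to\infty,\ u_\ep\le2\ep^{-4}\text{ and }\de(u_\ep,x)\to0,\text{ then }\mu_\ep\Rightarrow\delta_0\;.
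\end{equation}

\subsection{Logarithmic times}

\begin{prop}\label{prop:CA}
Condition (C) implies (A).
\end{prop}

\begin{proof}
By \eqref{eq:conc}, $\mu_\ep\Rightarrow\delta_0$. Suppose that $\varsigma=0$. Write $t=L\log(1/\ep)$ and apply Lemma \ref{lem:lin} with $\kappa=1/(32L)$. It gives $\|\Sigma_s\|\le Ce^{2\kappa s}$, and it shows that Proposition \ref{prop:approx} applies at all times in $[t,2t]$ with $M=Ce^{2\kappa t}=C\ep^{-1/16}$. Together with (C) and the monotonicity of $\de$, this yields
\[
\sup_{s\in[t,2t]}\TV\big(Z^\ep_s(x),Z^\ep_t(x)\big)\to0\;.
\]
If $\mathcal N(m,a^2)$ and $\mathcal N(m',a'^2)$ are closer than a suitable universal constant, then $|m-m'|\le a$ and $a'^2\le\frac32a^2$. Apply this to every one-dimensional projection. Since $t$ takes all large values as $\ep\to0$, we find for all large $t$ that
\begin{equation}\label{eq:double}
|X_{2t}-X_t|\le\sqrt{2\ep\|\Sigma_t\|}\le e^{-t/(4L)}\;,\qquad\Sigma_{2t}\le\tfrac32\Sigma_t\;.
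\end{equation}
Summing the first bound over $t,2t,4t,\dots$ gives $|X_t|\le Ce^{-t/(4L)}$. Hence $\|\A_t-\A\|\,\|\Sigma_t\|\to0$.

Take $\zeta\in\mathbb C^n\setminus\{0\}$ with $\A^\dagger\zeta=i\omega\zeta$ and $\omega\in\R$. The rank condition gives $\sigma^\dagger\zeta\ne0$. By \eqref{eq:cov}, with $\zeta^*$ the conjugate transpose,
\[
\frac{\dd}{\dd t}\,\zeta^*\Sigma_t\zeta=|\sigma^\dagger\zeta|^2+o(1)\;.
\]
So $\zeta^*\Sigma_{2t}\zeta/\zeta^*\Sigma_t\zeta\to2$, which contradicts \eqref{eq:double}.
\end{proof}

\subsection{Large times}

The next lemma is a local and quantitative form of the argument in \cite{OS}. It does not use $\mu_\ep$.

\begin{lem}\label{lem:02}
For each $w>0$, $\sup_{t\ge\ep^{-4}}\TV(X^\ep_t(x),X^\ep_{t+w}(x))\to0$.
\end{lem}

\begin{proof}
Fix $r$ with $\mathcal D_r\subset\mathcal B$. Take $T$ large enough for Lemmas \ref{lem:lin} and \ref{lem:conf} with $K=\mathcal D_r\cup\{x\}$. Let $h=w/\lceil w/\ep\rceil\le\ep$ and $P=P_{T+h}$. For $y\in\mathcal D_r$, Proposition \ref{prop:approx}, \eqref{eq:gaussTV} and Lemma \ref{lem:conf} give
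\begin{equation}\label{eq:overlap}
\TV\big(P_T(y,\cdot),P(y,\cdot)\big)\le C\sqrt\ep\le\tfrac12\;,\qquad P(y,\mathcal D_r^c)\le Ce^{-c/\ep}\;.
\end{equation}
Define the kernels
\[
\mathsf R(y,\cdot)=\mathbf 1_{\mathcal D_r}(y)\,\big(P_T(y,\cdot)\wedge P(y,\cdot)\big)\;,\qquad\Theta=\tfrac12(\mathrm{Id}+P_h)\;,\qquad\mathsf S=P-\mathsf R\Theta\;.
\]
Since $P\ge\mathsf R$ and $P=P_TP_h\ge\mathsf RP_h$, the kernel $\mathsf S$ is non-negative. Moreover $\mathsf R+\mathsf S$ is a Markov kernel, and it is bounded above by $2P$.

Let $\mathsf W_{N,j}$ be the sum of all words of length $N$ in $\mathsf R,\mathsf S$ that contain $\mathsf R$ exactly $j$ times. Because $\Theta$ commutes with $P$, we have $\mathsf W_{N,j}\Theta^jP=\mathsf W_{N,j}(\mathsf R\Theta+\mathsf S)\Theta^j$. By induction,
\begin{equation}\label{eq:words}
P^N=\sum_{j=0}^N\mathsf W_{N,j}\Theta^j\;.
\end{equation}
The mass of $\mathsf W_{N,j}(y,\cdot)$ is the probability that the chain with kernel $\mathsf R+\mathsf S$, started at $y$, makes exactly $j$ steps of type $\mathsf R$ among its first $N$. Let $y\in\mathcal D_r$. By \eqref{eq:overlap}, this chain stays in $\mathcal D_r$ for $N$ steps except with probability $CNe^{-c/\ep}$. While it is there, each step has type $\mathsf R$ with conditional probability at least $1/2$. By Hoeffding's inequality, the terms with $j<N/4$ therefore have total mass at most $e^{-N/8}+CNe^{-c/\ep}$.

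For any probability measure $\pi$, the distance $\TV(\pi\Theta^j,\pi\Theta^jP_h)$ is at most the distance between the binomial law $\mathrm{Bin}(j,1/2)$ and its shift by one. This is $2^{-j}\max_i\binom ji\le j^{-1/2}$. Taking $N=\lceil\ep^{-3}\rceil$ in \eqref{eq:words}, we obtain
\[
\TV(\delta_yP^N,\delta_yP^NP_h)\le C\ep^{3/2}\qquad\text{for }y\in\mathcal D_r\;.
\]
Markov kernels contract $\TV$. Adding $w/h=O(1/\ep)$ such increments thus gives $\TV(\delta_yP^N,\delta_yP^NP_w)\le C\sqrt\ep$. Finally, $\PP(X^\ep_T(x)\in\mathcal D_r)\to1$ and $T+N(T+h)\le\ep^{-4}$. The Markov property and one more use of the contraction finish the proof.
\end{proof}

\subsection{Intermediate times}

\begin{prop}
Condition (B) implies (A).
\end{prop}

\begin{proof}
The proof has four steps.

\step{1}{Reduction} By \eqref{eq:cutoff} there is $w$ with $\de(t_\ep-w,x)-\de(t_\ep+w,x)\ge1/2$ for all small $\ep$. Lemma \ref{lem:02} forces $t_\ep-w<\ep^{-4}$. Hence $\de(2\ep^{-4},x)\to0$, and $\mu_\ep\Rightarrow\delta_0$ by \eqref{eq:conc}.

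Suppose that $\varsigma=0$. Then (C) fails by Proposition \ref{prop:CA}. So $t_\ep/\log(1/\ep)\to\infty$ along some sequence $\ep\to0$, to which we restrict ourselves. Shifting $t_\ep$ by a constant, we may assume $\de(t_\ep,x)\le1/2$. We shall find $c_*>0$ such that
\begin{equation}\label{eq:goal}
\limsup_{\ep\to0}\de(t_\ep-w,x)\le1-c_*\qquad\text{for every }w>0\;,
\end{equation}
which contradicts \eqref{eq:cutoff}.

Let $\Pi^{\rm s}$ and $\Pi^{\rm c}$ be the spectral projections of $\A$ for the eigenvalues with negative and with zero real part. Put
\[
\mathbb G(t)=e^{t\A}\Pi^{\rm s}\quad(t\ge0)\;,\qquad\mathbb G(t)=-e^{t\A}\Pi^{\rm c}\quad(t<0)\;.
\]
There is $\alpha>0$ with $\|\mathbb G(t)\|\le Ce^{-3\alpha t}$ for $t\ge0$ and $\|\mathbb G(t)\|\le Ce^{\alpha|t|}$ for $t<0$. In particular,
\begin{equation}\label{eq:green}
e^{2\alpha t}\|\mathbb G(t)\|\le Ce^{-\alpha|t|}\qquad\text{for all }t\in\R\;.
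\end{equation}

\step{2}{Backward estimate} Let $(X^1,B^1)$ be a solution of \eqref{eq:sde} started at $x$, and let $(X^2,B^2)$ be a solution started from $\mu_\ep$. Couple their positions at time $t_\ep$ maximally, and extend the coupling to the paths by their conditional laws. The event $\mathcal E=\{X^1_{t_\ep}=X^2_{t_\ep}\}$ has probability at least $1/2$.

Translate time so that $t_\ep$ becomes $0$, and let $s_\ep=\alpha^{-1}\log(1/\ep)$. We have $t_\ep-s_\ep\to\infty$, $t_\ep\le2\ep^{-4}$ and $\mu_\ep\Rightarrow\delta_0$. Lemma \ref{lem:conf} therefore shows that
\[
\varrho_\ep:=\max_{i=1,2}\ \sup_{-s_\ep\le t\le0}|X^i_t|\to0\quad\text{in probability}\;.
\]
On $\{\varrho_\ep\le1\}$, the process $\Delta=(X^1-X^2)/\sqrt{2\ep}$ satisfies, on $[-s_\ep,0]$,
\[
\dd\Delta_t=(\A\Delta_t+k_t)\,\dd t+\sigma\,\dd(B^1_t-B^2_t)\;,\qquad|k_t|\le C\varrho_\ep|\Delta_t|\;.
\]
On $\mathcal E$ we have $\Delta_0=0$. Solve for $\Pi^{\rm s}\Delta$ forwards from $-s_\ep$, and for $\Pi^{\rm c}\Delta$ backwards from $0$. This gives
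\begin{equation}\label{eq:LP}
\Delta_t=\mathbb G(t+s_\ep)\Delta_{-s_\ep}+\int_{-s_\ep}^0\mathbb G(t-u)k_u\,\dd u+N^1_t-N^2_t\;,\qquad N^i_t=\int_{-s_\ep}^0\mathbb G(t-u)\sigma\,\dd B^i_u\;.
\end{equation}
The integrands in $N^i$ are deterministic and piecewise smooth. These integrals are thus defined pathwise, and no joint adaptedness of the coupling is needed.

Let $\|f\|_*=\int_{-s_\ep}^0e^{2\alpha t}|f_t|\,\dd t$. Since $\E|N^i_t|\le Ce^{\alpha|t|}$, we have $\E\|N^i\|_*\le C$. By \eqref{eq:green}, \eqref{eq:LP} and $e^{-2\alpha s_\ep}|\Delta_{-s_\ep}|\le C\ep^{3/2}$, on $\mathcal E\cap\{\varrho_\ep\le1\}$,
\[
\|\Delta\|_*\le C\ep^{3/2}+C\varrho_\ep\|\Delta\|_*+\|N^1\|_*+\|N^2\|_*\;.
\]
So $\|\Delta\|_*$ is bounded in probability on $\mathcal E$. Returning to \eqref{eq:LP}, we conclude that for each fixed $S>0$,
\begin{equation}\label{eq:DeltaN}
\mathbf 1_{\mathcal E}\,\big|\Delta_{-S}-N^1_{-S}+N^2_{-S}\big|\to0\quad\text{in probability}\;.
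\end{equation}

\step{3}{A covariance bound} We claim that there is $C_1$ with the following property. For each $w>0$ there is $R\ge1$ such that, for small $\ep$,
\begin{equation}\label{eq:covbound}
\operatorname{Cov}\big(e^{R\A}N^i_{-R-w}\big)\le C_1Q_R\;.
\end{equation}
For $\zeta\in\R^n$ let $f^{\rm s}(u)=\sigma^\dagger e^{u\A^\dagger}(\Pi^{\rm s})^\dagger\zeta$, and define $f^{\rm c}$ in the same way. Then $\langle\zeta,Q_R\zeta\rangle=\int_0^R|f^{\rm s}+f^{\rm c}|^2$, while
\[
\operatorname{Var}\big\langle\zeta,e^{R\A}N^i_{-R-w}\big\rangle\le\int_0^\infty|f^{\rm s}|^2+\int_{-w}^0|f^{\rm c}|^2+\int_0^R|f^{\rm c}|^2\;.
\]
The first term is at most $C|\zeta|^2\le C\langle\zeta,Q_1\zeta\rangle\le C\langle\zeta,Q_R\zeta\rangle$. The third is at most $2\langle\zeta,Q_R\zeta\rangle$ plus twice the first.

For the second term, suppose that $(\Pi^{\rm c})^\dagger\zeta\ne0$. As $Q_1$ is positive definite,
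\[
\int_0^\infty|f^{\rm c}|^2\ge c\sum_{j\ge0}\big|e^{j\A^\dagger}(\Pi^{\rm c})^\dagger\zeta\big|^2=\infty\;,
\]
because the eigenvalues of $e^{\A^\dagger}$ on the range of $(\Pi^{\rm c})^\dagger$ have modulus one. By compactness of the unit sphere of that range, there is $R=R(w)\ge1$ for which the second term is at most the third for all $\zeta$. This proves \eqref{eq:covbound}.

\step{4}{Conclusion} Fix $w$, take $R$ from Step 3, and put $S=R+w$ and $a=8\sqrt{nC_1}+1$. By \eqref{eq:DeltaN}, \eqref{eq:covbound} and Chebyshev's inequality, the event
\[
\mathcal E'=\big\{|Q_R^{-1/2}e^{R\A}\Delta_{-S}|\le a\big\}
\]
has probability at least $1/2-1/8-o(1)\ge1/4$. The constant $a$ does not depend on $w$.

Now let $y^1,y^2\to0$ in such a way that $z=(y^1-y^2)/\sqrt{2\ep}$ stays bounded. Then $\Sigma_R(y^i)\to Q_R$. The flow is $\mathcal C^1$, so $(X_R(y^1)-X_R(y^2))/\sqrt{2\ep}-e^{R\A}z\to0$. Proposition \ref{prop:approx} and \eqref{eq:gaussTV} give
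\[
\TV\big(P_R(y^1,\cdot),P_R(y^2,\cdot)\big)=\Psi\big(|Q_R^{-1/2}e^{R\A}z|\big)+o(1)\;.
\]
The law of $X^\ep_{t_\ep-w}(x)$ is $\E P_R(X^1_{-S},\cdot)$, and $\mu_\ep=\E P_R(X^2_{-S},\cdot)$. By convexity, and since $\varrho_\ep\to0$ in probability,
\[
\de(t_\ep-w,x)\le\E\,\TV\big(P_R(X^1_{-S},\cdot),P_R(X^2_{-S},\cdot)\big)\le1-\PP(\mathcal E')\big(1-\Psi(a)\big)+o(1)\;.
\]
This is \eqref{eq:goal} with $c_*=(1-\Psi(a))/4$.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{Lyapunov Functions and Stationary Measures}

From now on we consider \eqref{eq:uld} only. We first record two standard facts.

\begin{lem}\label{lem:stat}
Fix $\ep>0$ and suppose that \eqref{eq:uld} does not explode.
\begin{enumerate}
\item Every stationary measure is equivalent to Lebesgue measure, and there is at most one.
\item If $\liminf_{t\to\infty}\frac1t\int_0^t\PP(|X^\ep_s(0)|>r)\,\dd s\le a<1$, then $\mu_\ep$ exists and $\mu_\ep(\mathcal D_r^c)\le a$.
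\end{enumerate}
\end{lem}

\begin{proof}
(1) Neither \eqref{eq:uld} nor the same equation with $F=0$ explodes, and $\int_0^t|F(q_s)|^2\dd s$ is finite on every continuous path. By the localized Girsanov theorem \cite[Chapter 7]{LS}, their laws on $[0,t]$ are equivalent. For $F=0$ the law at time $t>0$ is a nondegenerate Gaussian, which proves the first claim. If there were two stationary measures, the positive and negative parts of their difference would be invariant and mutually singular. This is impossible by the first claim.

(2) Let $\pi$ be a vague limit of the time averages $\pi_j$ along a sequence that realizes the lower limit. Then $\pi(\mathcal D_r)\ge1-a$. For non-negative $f\in\mathcal C_c$, the function $P_tf$ is continuous and non-negative, so
\[
\pi(P_tf)\le\liminf_j\pi_j(P_tf)=\pi(f)\;.
\]
Thus $\pi P_t\le\pi$. The two measures have the same finite mass, so they are equal. It remains to normalize $\pi$.
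\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forces}]
\emph{Case (1).} We use the Lyapunov function of \cite[Section 4]{LRS}, with its small parameter set to zero:
\[
H(x)=\tfrac12|p|^2+\tfrac\gamma2\langle q,p\rangle+\tfrac{\gamma^2}4|q|^2+U(q)\;.
\]
It tends to infinity with $|x|$. A direct computation shows that the generator of \eqref{eq:uld} maps $H$ to
\[
-\tfrac\gamma2\,V(x)+\ep d\;,\qquad\text{where }V(x)=|p+\gamma^{-1}\ell(q)|^2+W(q)\;.
\]
By continuity $W(0)\ge0$, and so $\ell(0)=0$. Hence $\inf_{|x|\ge r}V>0$ for every $r>0$. For $\ep=0$, the function $H$ strictly decreases along orbits away from the origin. The origin is therefore the unique minimizer of $H$, and it is a globally asymptotically stable equilibrium.

For $\ep>0$ there is no explosion, since the generator applied to $H$ is bounded above. It\^o's formula and localization give $\frac1t\int_0^t\E V(X^\ep_s(0))\,\dd s\le2\ep d/\gamma$. Markov's inequality and Lemma \ref{lem:stat} yield the assertions on $\mu_\ep$.

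If $W(q)\ge c|q|^2$ near the origin, then $V(x)\ge c|x|^2$ near the origin. For small $x$ we get $\int_0^\infty|X_t(x)|^2\dd t\le C(H(x)-H(0))\le C|x|^2$. Replace $x$ by $sx$, divide by $s^2$ and let $s\to0$. Fatou's lemma gives $\int_0^\infty|e^{t\A}x|^2\dd t<\infty$ for all $x$, so $\A$ is Hurwitz.

\emph{Case (2).} LaSalle's principle for the energy $|p|^2/2+U(q)$ gives asymptotic stability. The function $|x|^2/2+U(q)-U(0)$ tends to infinity, and its image under the generator is at most the function itself plus $\ep d$. So there is no explosion. For $\ep\le\gamma/\beta$, the probability measure with density proportional to
\[
\exp\big\{-\gamma\big(|p|^2/2+U(q)\big)/\ep\big\}
\]
gives integral zero to the generator applied to any $f\in\mathcal C_c^\infty$. As the martingale problem is well posed, this measure is stationary by Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. It is unique by Lemma \ref{lem:stat}. Laplace's method gives $\mu_\ep(\mathcal D_r^c)\le Ce^{-c/\ep}$.

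\emph{Case (3).} Linearizing \eqref{eq:GES} shows that $\A$ is Hurwitz. Choose $T$ with $|X_T(x)|\le|x|/2$ for all $x$. By the Lipschitz condition, $\sup_{s\le T}|X^\ep_s(x)-X_s(x)|\le C\sqrt\ep\sup_{s\le T}|B_s|$ uniformly in $x$. Iterating gives $\sup_t\E|X^\ep_t(0)|^2\le C\ep$, and Lemma \ref{lem:stat} applies.

In each case, the assertion on the cut-off follows from Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

The first coordinate will be a linear oscillator, which makes the second unstable when it lies in certain narrow intervals. Without noise it passes through these intervals only rarely. With noise of the right size it spends a fixed fraction of its time in one of them.

\subsection{Construction of the force}

By rescaling time we may take $\gamma=2$. Fix a nonzero smooth function $\phi:\R\to[0,1]$ supported in $[1,2]$. Fix also a smooth function $\theta:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Let $m>0$ be the mean of $\phi$ under $\mathcal N(0,1/2)$, and put
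\[
\Lambda=9/m^2\;,\qquad\delta_k=e^{-12\Lambda k}\;,\qquad\ep_k=\delta_k^2\;.
\]
Given numbers $R_k\ge1/\delta_k$ with $R_{k+1}\ge R_k+2$, to be chosen below, define
\[
F(q)=\big(q_1,\;q_2-\Lambda\psi(q)^2q_2\big)\;,\qquad
\psi(q)=\sum_{k\ge1}\theta(q_2-R_k)\,\theta(R_{k+1}-q_2)\,\phi(q_1/\delta_k)\;.
\]
The sum is locally finite, and at most one term is nonzero at each point. So $F$ is smooth, $0\le\psi\le1$ and $|F(q)|\le C|q|$. On the support of the $k$-th term we have $1/\delta_k\le q_2$, whence $\|\D F(q)\|\le C(1+|q|^2)$.

The pair $(q_1,p_1)$ solves an autonomous stable linear equation, driven by the first component $B^1$ of $B$. With $v=q_2+p_2$, the pair $z=(q_2,v)$ solves
\begin{equation}\label{eq:z}
\dd q_2=(-q_2+v)\,\dd t\;,\qquad\dd v=(-v+\Lambda\psi^2q_2)\,\dd t+\sqrt{2\ep}\,\dd B^2\;.
\end{equation}

\subsection{Stability and existence of the stationary measure}

The arguments of this subsection hold for any choice of $(R_k)$.

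\begin{proof}[Proof of part (1)]
For $\ep=0$, \eqref{eq:z} gives $\frac{\dd}{\dd t}|z|^2\le(-1+\Lambda\psi^2)|z|^2$. Hence $|z_t|\le|z_0|\exp(-t/2+\Lambda A_t/2)$, where $A_t$ is the time spent by $q_1$ in $\bigcup_k[\delta_k,2\delta_k]$ up to time $t$.

Now $q_1(s)=(a+a's)e^{-s}$. Unless $q_1\equiv0$, the derivative of $\log|q_1|$ lies in $[-3/2,-1/2]$ outside a time interval of length $4$. Consider one of the at most two remaining subintervals of $[0,t]$. On it, $|q_1|$ meets at most $2+t/(8\Lambda)$ of the intervals $[\delta_k,2\delta_k]$, and spends a time at most $2$ in each. Thus $A_t\le12+t/(2\Lambda)$, and
\[
|z_t|\le e^{6\Lambda}e^{-t/4}|z_0|\;.
\]
Since $(q_1,p_1)$ also decays exponentially, \eqref{eq:GES} follows.
\end{proof}

\begin{proof}[Proof of part (2)]
Fix $\ep>0$; constants may depend on $\ep$ here. There is no explosion, as $F$ has linear growth. For $\delta>0$, only finitely many $k$ satisfy $2\delta_k>\delta$. Hence $\psi^2|q_2|\le C_\delta+\mathbf 1_{\{|q_1|\le\delta\}}|q_2|$. By It\^o's formula, the drift of $|z|^2$ is at most
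\[
\big(-\tfrac12+\Lambda\mathbf 1_{\{|q_1|\le\delta\}}\big)|z|^2+C_\delta'\;.
\]
Let $A\in[0,1]$ be the time spent by $q_1$ in $[-\delta,\delta]$ up to time $1$. Conditioning on $B^1$ and using Gronwall's inequality, we get, from any initial point,
\[
\E|z_1|^2\le e^{-1/2}\,\E[e^{\Lambda A}]\,|z_0|^2+C''_\delta\;.
\]
For $s>0$, $q_1(s)$ is Gaussian, with a positive variance that does not depend on the initial point. So $\E A\to0$ as $\delta\to0$, uniformly in that point. Since $e^{\Lambda A}\le1+e^\Lambda A$, a small $\delta$ gives $\E|z_1|^2\le\frac34|z_0|^2+C$. Iterating, $\sup_t\E|X^\ep_t(0)|^2<\infty$, and Lemma \ref{lem:stat} applies.
\end{proof}

\subsection{Escape of the stationary measure}

Suppose that $R_1,\dots,R_k$ have been chosen. Let $F^{(k)}$ be the force obtained by keeping the first $k$ terms of $\psi$ and deleting the factor $\theta(R_{k+1}-q_2)$ from the $k$-th. It does not depend on the later choices, and it agrees with $F$ on $\{q_2\le R_{k+1}-1\}$.

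\begin{lem}\label{lem:transient}
Equation \eqref{eq:uld} with force $F^{(k)}$ and $\ep=\ep_k$ has no stationary probability measure.
\end{lem}

\begin{proof}
Start $(q_1,p_1)$ from its stationary Gaussian law, under which $q_1/\delta_k\sim\mathcal N(0,1/2)$. Write $\phi_t=\phi(q_1(t)/\delta_k)$, and let $G$ solve $\dd G=-G\,\dd t+\sqrt{2\ep}\,\dd B^2$ with $G_0=0$. By the ergodic theorem, $\frac1t\int_0^t2\sqrt\Lambda\,\phi_s\,\dd s\to6$ almost surely. Hence there is a constant $L>0$ such that, with positive probability,
\begin{equation}\label{eq:event}
\int_0^t(2\sqrt\Lambda\,\phi_s-3)\,\dd s\ge2t-L\quad\text{and}\quad|G_t|\le Le^t\qquad\text{for all }t\ge0\;.
\end{equation}
Start $z$ independently and uniformly in $[D,2D]\times[D/2,D]$, with $D$ large, and work on the event \eqref{eq:event}. Put $u=q_2$ and $\bar v=v-G$. Let $\tau$ be the first time at which $u_t\le(R_k+1+L)e^t$. Before $\tau$ we have $\psi=\phi_t$ and $|G|\le u$, and
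\[
\dot u=-u+\bar v+G\;,\qquad\dot{\bar v}=-\bar v+\Lambda\phi_t^2u\;.
\]
In particular $\bar v>0$. The ratio $y=\bar v/u$ satisfies $y_0\le1$ and $\dot y\le\Lambda-y^2+y$, so $y\le1+\sqrt\Lambda$. Moreover,
\[
\frac{\dd}{\dd t}\log(u\bar v)=-2+y+\frac{\Lambda\phi_t^2}y+\frac Gu\ge2\sqrt\Lambda\,\phi_t-3\;.
\]
Therefore, for $t<\tau$,
\[
u_t^2\ge\frac{u_t\bar v_t}{1+\sqrt\Lambda}\ge\frac{D^2e^{-L}}{2(1+\sqrt\Lambda)}\,e^{2t}\;.
\]
For large $D$ this forces $\tau=\infty$. So $q_2(t)\to\infty$ with positive probability.

Our initial law has a density. By Lemma \ref{lem:stat}, it is absolutely continuous with respect to any stationary measure. A stationary solution would then also satisfy $q_2(t)\to\infty$ with positive probability, which is impossible.
\end{proof}

\begin{proof}[Proof of part (3)]
We claim that if $R_{k+1}$ is large enough, then $\mu_{\ep_k}(\mathcal D_k)\le1/k$, whatever the later choices are. Otherwise there are forces $F_j$ that agree with $F^{(k)}$ on $\{|q|\le j\}$, and whose stationary measures $\pi_j$ at $\ep=\ep_k$ satisfy $\pi_j(\mathcal D_k)>1/k$. Let $\pi$ be a vague limit point of $(\pi_j)$; then $\pi\ne0$.

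Denote the kernels for $F_j$ and $F^{(k)}$ by $P^j_t$ and $P_t$. Since $F^{(k)}$ has linear growth, $P^j_tf\to P_tf$ locally uniformly for every non-negative $f\in\mathcal C_c$. Hence, along the subsequence,
\[
\pi(P_tf)\le\liminf_j\pi_j(P^j_tf)=\pi(f)\;.
\]
As in Lemma \ref{lem:stat}, $\pi$ is invariant for $P_t$. This contradicts Lemma \ref{lem:transient} and proves the claim. Choosing the $R_k$ inductively gives part (3).

Thus (A) fails, and Theorem \ref{thm:main} excludes a cut-off with bounded window. Finally, Lemma \ref{lem:conf} gives $c>0$ such that $X^\ep_{\exp(c/\ep)}(x)\in\mathcal D_1$ with probability tending to $1$. Since $\mu_{\ep_k}(\mathcal D_1)\to0$, we obtain $\mathfrak d_{\ep_k}(e^{c/\ep_k},x)\to1$.
\end{proof}

\end{document}
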